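\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bn}{\mathbb{B}_n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cn}{\mathbb{C}^n}
\newcommand{\ber}{L_a^2}
\newcommand{\poly}{\mathbb{C}[z_1,\dots,z_n]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\db}{\bar\partial}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Hol}{\mathrm{Hol}}

\begin{document}

\title[Asymptotic Stable Division]{Asymptotic Stable Division -- a Short Proof for All Polynomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

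\begin{abstract}
Y.~Wang proved that the closure in $\ber(\bn)$ of an intersection of powers of prime ideals has the asymptotic stable division property, and hence is $p$-essentially normal for $p>n$, provided the zero varieties are smooth, transversal and disjoint on the sphere. We give a short proof that uses none of these hypotheses and so applies to every polynomial ideal. It consists of an elementary division lemma for polynomials and an induction based on a classical solution formula for the $\db$-equation.
\end{abstract}

\maketitle

\section{Introduction}

Write $\bn$ for the open unit ball of $\cn$ and $v$ for Lebesgue measure, normalized by $v(\bn)=1$. The Bergman space $\ber(\bn)$ is the space of holomorphic functions in $L^2(\bn,dv)$. A \emph{submodule} is a closed subspace $\PP\subset\ber(\bn)$ that is stable under multiplication by polynomials. Let $R_k$ be multiplication by $z_k$ on $\PP$. One calls $\PP$ \emph{$p$-essentially normal} when all the commutators $[R_j,R_k^*]$ lie in the Schatten class $\mathcal C_p$.

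The basic examples of submodules are the closures $\PP_I$ of ideals $I\subset\poly$. In the form relevant here, the Arveson--Douglas Conjecture \cite{Arv,Dou} asserts that $\PP_I$ is $p$-essentially normal for all $p>n$. It was first posed for homogeneous ideals on the Drury--Arveson space, and it has a refinement, with the range $p>\dim Z(I)$, for the quotient module.

The earlier results fall into three groups. The first treats special ideals, notably principal ones \cite{GW,DWK,DGW} and radical ideals whose varieties are smooth and transversal at the sphere \cite{EE,DTY,DWY}.

The second group derives essential normality from division with estimates. It begins with Shalit's stable division property \cite{Sha}. Wang \cite{W} introduced the more flexible \emph{asymptotic stable division property} (Definition \ref{def:ASD}), and used it to unify most results of the first group and to reach non-radical ideals.

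The third group is recent. Bruce and Dor-On \cite{BD} and Ding, Fang and Tang \cite{DFT1} proved the homogeneous conjecture. The latter authors then obtained the Schatten estimates for arbitrary polynomial ideals \cite{DFT2}.

The purpose of this paper is to give short proofs of the two main theorems of \cite{W}. The first is the following criterion \cite[Theorem 3.2]{W}.

\begin{thm}[Theorem \ref{thm:EN}]
A submodule with the asymptotic stable division property is $p$-essentially normal for all $p>n$, provided its generating functions satisfy inequality \eqref{eq:key} with uniformly bounded constants. Polynomials of uniformly bounded degrees satisfy this condition.
\end{thm}

We prove the second without its geometric hypotheses.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For every ideal $I\subset\poly$, the submodule $\PP_I$ has the asymptotic stable division property, with $T$ the identity and with generating functions that are polynomials in $I$ of uniformly bounded degrees. Hence $\PP_I$ is $p$-essentially normal for all $p>n$.
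\end{thm}

\begin{coro}[{\cite[Theorem 4.1]{W}}]\label{cor:W}
These conclusions hold when $I$ has a primary decomposition $\bigcap_j I_j^{m_j}$ with $I_j$ prime, and the varieties $Z(I_j)$ are smooth on $\partial\bn$, transversal to $\partial\bn$ and pairwise disjoint on $\partial\bn$.
\end{coro}

The proof has two steps. On a small ellipsoid of the Bergman metric, each element of $I$ can be divided by elements of bounded degree. The constants depend only on the Hilbert function of $I$, which is an affine invariant, so they are the same at every point of $\bn$. We then patch the local divisions by a partition of unity. The error is a division problem of the same kind for a module of relations, in forms of one degree higher, and it is removed by induction.

This scheme should be credited to \cite{DFT1}. There uniform local division, coefficient norms sampled on small balls, and a $\db$-descent through syzygies are combined on projective space. The descent itself goes back to H\"ormander \cite{Hor}. In \cite{DFT1} the $\db$-equation is solved by letting the degree of homogeneity dominate the curvature of the coefficient norms. No such large parameter is available for a non-homogeneous ideal. Our main observation is that none is needed on the ball: the coefficient norms satisfy a one-sided growth condition (Definition \ref{def:mod}), which the weighted kernels of Berndtsson and Andersson \cite{BA} absorb. We also arrange the induction so that only polynomials are ever divided. As a result, sheaves, Quot schemes and regularity theorems do not appear.

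For comparison, the proof of Corollary \ref{cor:W} in \cite{W} uses tangent space estimates, a covering adapted to the variety, canonical defining functions of analytic covers, and the inversion of an approximate division operator. The argument of \cite{DFT2} yields the essential normality, together with stronger Schatten estimates than ours. It passes through boundary rescalings, Hilbert schemes, Whitney stratifications and a Gaussian uniqueness theorem. We need none of these tools. Apart from textbook facts, the only result we quote is the integral formula of \cite{BA}. To our knowledge, the division statement of Theorem \ref{thm:intro} is new for general ideals.

Section \ref{sec:pre} collects the analytic tools. Section \ref{sec:EN} proves the criterion. Sections \ref{sec:local} and \ref{sec:global} carry out the two steps above, and Section \ref{sec:rem} contains some remarks.

\section{Preliminaries}\label{sec:pre}

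Put $\rho(w)=1-|w|^2$ and $d\lambda=\rho^{-n-1}dv$. Throughout, $t$ stands for either of the numbers $0$ and $1$, and $L^2_t=L^2(\bn,\rho^t\,dv)$. The constants implied by $\lesssim$ and $\approx$ may depend on the modules, spaces, degrees and radii under discussion. They never depend on points of $\bn$ or on the function being estimated.

\subsection{The Bergman Metric}
For $w\in\bn$, $\xi,z\in\cn$ and $r>0$, set
\begin{gather*}
|\xi|_w^2=\frac{|\xi|^2}{\rho(w)}+\frac{|\la\xi,w\ra|^2}{\rho(w)^2},\qquad
\tau=\tau(z,w)=1+|z-w|_w,\\
E(w,r)=\{z\in\cn:|z-w|_w\le r\}.
\end{gather*}
The ellipsoid $E(w,r)$ has volume $r^{2n}\rho(w)^{n+1}$. As usual, $D(w,1)$ is the set of $z\in\bn$ with $|\varphi_w(z)|<\tanh1$, where $1-|\varphi_w(z)|^2=\rho(z)\rho(w)/|1-\la z,w\ra|^2$.

\begin{lem}\label{lem:metric}
Let $z,w\in\bn$ and $\xi\in\cn$.
\begin{itemize}
\item[(1)] $\tau(z,w)\approx|1-\la z,w\ra|/\rho(w)$.
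\item[(2)] $|\xi|_w\lesssim\tau(z,w)\,|\xi|_z$.
\item[(3)] $E(w,\frac13)\subset D(w,1)$. For $z\in D(w,1)$ we have $\rho(z)\approx\rho(w)$, $\tau(z,w)\approx\tau(w,z)\approx1$, and $c^{-1}|\xi|_w\le|\xi|_z\le c|\xi|_w$ with an absolute constant $c\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Direct expansion gives
\begin{align*}
\rho(z)+\rho(w)+|z-w|^2&=2\operatorname{Re}(1-\la z,w\ra),\\
\rho(z)\rho(w)+\rho(w)^2|z-w|_w^2&=|1-\la z,w\ra|^2.
\end{align*}
So $|1-\la z,w\ra|/\rho(w)\ge\max(\frac12,|z-w|_w)$. This quotient is at most $\tau$, since $1-\la z,w\ra=\rho(w)-\la z-w,w\ra$. This proves (1), and shows that $\rho(z)+|z-w|^2\le2\tau\rho(w)$. Now (2) follows from
\[
|\xi|\le\rho(z)^{1/2}|\xi|_z,\qquad
|\la\xi,w\ra|\le\big(\rho(z)+\rho(z)^{1/2}|z-w|\big)|\xi|_z .
\]
Any $z\in E(w,\frac13)$ satisfies $\rho(z)\ge(1-\frac23-\frac19)\rho(w)>0$, and the second identity gives $|\varphi_w(z)|\le2|z-w|_w<\tanh1$. For $z\in D(w,1)$ we have $|1-\la z,w\ra|^2\lesssim\rho(z)\rho(w)$, so the first identity gives $\rho(z)\approx\rho(w)\approx|1-\la z,w\ra|$. The rest of (3) follows from (1) and (2).
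\end{proof}

The norm of a differential form at $w$ will be the largest norm of its values on vectors of length at most one in the metric $|\cdot|_w$. This convention also applies to forms with values in a normed space.

For $0<\eta\le\frac14$ there is a locally finite smooth partition of unity $\{\chi_a\}$ on $\bn$, indexed by a countable set of points $a\in\bn$, with
\begin{equation}\label{eq:pu}
\operatorname{supp}\chi_a\subset E(a,\eta),\qquad \sum_a|\db\chi_a(w)|_w\lesssim1.
\end{equation}
Indeed, take a maximal disjoint family of ellipsoids $E(a,\eta/4c^2)$. By Lemma \ref{lem:metric}(3) the sets $E(a,\eta/2)$ cover $\bn$, and by comparing volumes each $E(w,\frac14)$ meets boundedly many $E(a,\eta)$. Transplant a fixed bump function affinely to each $E(a,\eta)$ and divide by the sum.

\subsection{An Integral Operator}
Every integral we meet is dominated by
\[
\K\Phi(z)=\int_{\bn}\frac{\Phi(w)\,d\lambda(w)}{|z-w|_w^{2n-1}\,\tau(z,w)^2}.
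\]

\begin{lem}\label{lem:K}
$\K$ is bounded on $L^2_t$.
\end{lem}

\begin{proof}
Consider the kernel with respect to $dv$. Where $|z-w|_w\le\frac14$, it is comparable both to $|z-w|_w^{1-2n}\rho(w)^{-n-1}$ and to $|w-z|_z^{1-2n}\rho(z)^{-n-1}$. This part has bounded integrals in each variable, and $\rho(z)\approx\rho(w)$ on it, so Schur's test applies. Elsewhere the kernel is comparable to $\rho(w)^n/|1-\la z,w\ra|^{2n+1}$. By the Forelli--Rudin theorem \cite[Theorem 2.10]{Zhu}, this kernel is bounded on $L^2(\rho^t dv)$ when $0<t+1<2(n+1)$.
\end{proof}

For $0\le\Phi\in L^2_0$ and $z\in\bn$, we have
\begin{equation}\label{eq:dom}
\rho(z)^{-n-1}\int_{D(z,1)}\Phi\,dv\ \lesssim\ \int_{\bn}\tau(z,w)^{-2n-1}\Phi(w)\,d\lambda(w)\ \le\ \K\Phi(z).
\end{equation}
The middle integral is finite for every $z$, since $\tau^{-1}$ is comparable to $\rho(w)$ when $z$ is fixed. We also use the weighted reproducing formula \cite[Theorem 2.2]{Zhu}: for each integer $L>n$ there is $c_L>0$ such that
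\begin{equation}\label{eq:rep}
g(z)=\int_{\bn}g(w)\kappa_L(z,w)\,d\lambda(w),\qquad
\kappa_L(z,w)=c_L\Big(\frac{\rho(w)}{1-\la z,w\ra}\Big)^L,
\end{equation}
whenever $g\in\Hol(\bn)$ and the integral converges absolutely. Note that $|\kappa_L|\approx\tau^{-L}$.

\subsection{Growth of Polynomials}
The next lemma is a form of an inequality from \cite{DWK,DGW,W}. We prove it by the classical reflection of zeros.

\begin{lem}\label{lem:poly}
If $h$ is a polynomial of degree at most $N$ and $g$ is holomorphic near $E(w,r)$, then
\[
|h(z)g(w)|\le\big(1+r^{-1}|z-w|_w\big)^N\max_{E(w,r)}|hg|,\qquad z\in\cn.
\]
\end{lem}

\begin{proof}
Write $z=w+x\xi$ with $|\xi|_w=r$ and $x\ge0$, and factor $h(w+y\xi)=b\prod_j(y-y_j)$. Define $\tilde h(y)$ by replacing $y-y_j$ with $1-\bar y_jy$ whenever $|y_j|<1$. This does not change the modulus on $|y|=1$, so the maximum principle gives $|\tilde h(0)g(w)|\le\max_{E(w,r)}|hg|$. Since $|\tilde h(0)|=|b|\prod_j\max(1,|y_j|)$, we also have $|h(z)|\le(1+x)^N|\tilde h(0)|$.
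\end{proof}

The mean value property, on translates of $E(w,\frac1{12})$, shows that
\begin{equation}\label{eq:mean}
\max_{E(w,1/4)}|f|\lesssim\rho(w)^{-n-1}\int_{D(w,1)}|f|\,dv,\qquad f\in\Hol(\bn).
\end{equation}
Hence a polynomial $h$ of degree at most $N$ satisfies, with $C=C(n,N)$,
\begin{equation}\label{eq:key}
|h(z)g(w)|\le C\,\frac{|1-\la z,w\ra|^N}{\rho(w)^{n+1+N}}\int_{D(w,1)}|hg|\,dv,\qquad z,w\in\bn,\ g\in\Hol(\bn).
\end{equation}

\begin{defn}\label{def:mod}
A \emph{moderate space} is a finite-dimensional complex vector space $W$ with norms $\|\cdot\|_w$, depending continuously on $w\in\bn$, such that for some integer $N\ge0$,
\[
\|x\|_z\lesssim\tau(z,w)^N\|x\|_w,\qquad x\in W,\ z,w\in\bn.
\]
For a $W$-valued form $G$, we write $\|G\|_{L^2_t}$ for the $L^2_t$-norm of $w\mapsto\|G(w)\|_w$.
\end{defn}

Let $\Pol(W)$ be the $\poly$-module of polynomial maps $\cn\to W$. For $h\in\Pol(W)$, put
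\[
\|h\|_{w,r}=\max_{\zeta\in E(w,r)}\|h(\zeta)\|_w .
\]
A finite-dimensional subspace $V\subset\Pol(W)$ will always carry the norms $\|h\|_w:=\|h\|_{w,1}$.

\begin{lem}\label{lem:mod}
If $W$ is moderate, then so is every finite-dimensional subspace $V\subset\Pol(W)$.
\end{lem}

\begin{proof}
Let $\ell$ bound the degrees in $V$. Composing $h\in V$ with linear functionals and using Lemma \ref{lem:poly} with $g=1$, we get
\begin{equation}\label{eq:growth}
\|h\|_{w,R}\le(1+R/r)^{\ell}\,\|h\|_{w,r},\qquad R,r>0.
\end{equation}
By Lemma \ref{lem:metric}(2), $E(z,1)\subset E(w,C\tau)$. Thus $\|h\|_{z,1}\lesssim\tau^N\|h\|_{w,C\tau}\lesssim\tau^{N+\ell}\|h\|_{w,1}$.
\end{proof}

\subsection{The $\db$-Equation}
We quote the weighted Koppelman formula of \cite{BA} in the case of the ball. It has no boundary term, because the weight vanishes on the sphere, and no projection term, because the weight is holomorphic in $z$.

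\begin{thm}[Berndtsson--Andersson]\label{thm:BA}
Let $s=\sum s_i(z,w)\,dw_i$ have smooth coefficients on $\overline{\bn}\times\overline{\bn}$, and put $\phi=\sum s_i(z,w)(w_i-z_i)$. Suppose that $|s|\le C|z-w|$ and $|\phi|\ge C^{-1}|z-w|^2$, uniformly for $w\in\overline{\bn}$ and $z$ in any compact subset of $\bn$. For $1\le q\le n$ and every large integer $L$, there are constants $\gamma_j$ such that the kernel
\[
k(z,w)=\sum_{j=0}^{n-1}\gamma_j\Big(\frac{\rho(w)}{1-\la z,w\ra}\Big)^{L+j}\,
\frac{s\wedge(\db s)^{n-1-j}\wedge(\partial\db\log\rho(w))^j}{\phi^{\,n-j}}
\]
has the following property. If $G$ is a $\db$-closed $(0,q)$-form, smooth on $\overline{\bn}$, then $SG(z)=\int_{w\in\bn}k(z,w)\wedge G(w)$ satisfies $\db SG=G$ in $\bn$. Here $\db s$ is taken in both variables.
\end{thm}

\begin{lem}\label{lem:dbar}
Let $W$ be moderate and $1\le q\le n$. There is a linear operator $S$ such that, for every $\db$-closed $W$-valued $(0,q)$-form $G$ with $\|G\|_{L^2_0}<\infty$,
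\[
\db SG=G,\qquad \|SG\|_{L^2_t}\lesssim\|G\|_{L^2_t}.
\]
Derivatives are understood in the sense of distributions.
\end{lem}

\begin{proof}
Let $\psi=-\log\rho$, so that $|\xi|_w^2=\sum\psi_{i\bar j}(w)\xi_i\bar\xi_j$. We take
\[
s=\sum_{i,j}\psi_{i\bar j}(w)\,\overline{(w_j-z_j)}\,dw_i,\qquad\text{so that}\qquad \phi=\delta^2,\quad \delta:=|z-w|_w.
\]
Since $s\wedge s=0$, the kernel $k$ is unchanged when $s$ is replaced by $\rho(w)^2s$. The latter form satisfies the hypotheses of Theorem \ref{thm:BA}. Indeed, its coefficients are polynomials vanishing for $z=w$, and
\[
\rho(w)^2\delta^2=\rho(w)|z-w|^2+|\la z-w,w\ra|^2,
\]
where the last term is bounded below for $z$ in a compact set and $w$ near the sphere. Fix a large $L\ge N+2n$, with $N$ as in Definition \ref{def:mod}, and let $S$ act componentwise on $W$-valued forms.

Fix $w$, and measure all differentials, including $d\bar z$, in the metric $|\cdot|_w$. We have
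\[
\psi(w+\xi)-\psi(w)=-\log\Big(1-\frac{2\operatorname{Re}\la\xi,w\ra+|\xi|^2}{\rho(w)}\Big).
\]
In linear coordinates orthonormal for $|\cdot|_w$, the polynomial under the logarithm has bounded coefficients. So the second and third derivatives of $\psi$ at $w$ are bounded in these coordinates. Hence $|s|_w\lesssim\delta$, $|\db s|_w\lesssim\tau$ and $|\partial\db\psi|_w\lesssim1$. As $\delta\le\tau$,
\[
|k(z,w)|_w\lesssim\sum_{j=0}^{n-1}\tau^{-L-j}\,\frac{\delta\,\tau^{n-1-j}}{\delta^{2n-2j}}\lesssim\tau^{n-1-L}\delta^{1-2n}.
\]
By Lemma \ref{lem:metric}(2), measuring the $q-1$ differentials $d\bar z$ at $z$ instead costs a factor $\tau^{q-1}$. Measuring values in $W$ at $z$ costs $\tau^N$. The volume form of the metric is a constant multiple of $d\lambda$, and $N+q+n-2-L\le-2$. Therefore
\[
\|SG(z)\|_z\lesssim\K\Phi(z),\qquad \Phi(w)=\|G(w)\|_w,
\]
and Lemma \ref{lem:K} gives the estimate.

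It remains to check $\db SG=G$ without smoothness. Since $\tau(0,w)\approx1/\rho(w)$, the Euclidean coefficients of $G$ lie in $L^1(\rho^{N+n}dv)$. By dilating and then mollifying, $G$ is a limit in this space of closed forms smooth on $\overline{\bn}$. For $z$ in a compact set, the Euclidean coefficients of $k$ are $O(\rho(w)^{L-n}|z-w|^{1-2n})$. So $S$ is continuous from $L^1(\rho^{N+n}dv)$ to $L^1_{\mathrm{loc}}$, and the equation passes to the limit.
\end{proof}

\section{From Asymptotic Stable Division to Essential Normality}\label{sec:EN}

\begin{defn}[{\cite[Definition 3.1]{W}}]\label{def:ASD}
A submodule $\PP$ has the \emph{asymptotic stable division property} if there are an invertible operator $T$ on $\PP$ and at most countably many \emph{generating functions} $h_i\in\PP$ for which the following holds. Each $f\in\PP$ admits functions $g_i\in\Hol(\bn)$ such that
\[
Tf=\sum_ih_ig_i\quad\text{pointwise},\qquad
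\Big\|\sum_i|h_ig_i|\Big\|_{L^2_t}\lesssim\|f\|_{L^2_t}\quad(t=0,1).
\]
\end{defn}

\begin{thm}\label{thm:EN}
Let $\PP$ have the asymptotic stable division property. Suppose that each $h_i$ satisfies \eqref{eq:key} with constants $C_i,N_i$ bounded in $i$, as is the case for polynomials of bounded degrees. Then $\PP$ is $p$-essentially normal for all $p>n$.
\end{thm}

We use the same approximant as in \cite{W}. Comparing it directly with $\bar z_kTf$ shortens the argument.

\begin{proof}
Let $P$ be the orthogonal projection of $L^2_0$ onto $\PP$, and define $H_k:\PP\to L^2_0$ by $H_kf=(1-P)(\bar z_kf)$. Then $[R_j,R_k^*]=-H_j^*H_k$. Since $T$ is invertible, it is enough to show that $H_kT\in\mathcal C_{2p}$.

Given $f\in\PP$, take $g_i$ as in the definition and put $\Psi=\K(\sum|h_ig_i|)$. Then $\|\Psi\|_{L^2_t}\lesssim\|f\|_{L^2_t}$. Let $N$ be an integer bounding the $N_i$. By \eqref{eq:key} and \eqref{eq:dom},
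\begin{equation}\label{eq:sum}
\sum_i|h_i(z)g_i(w)|\lesssim\tau(z,w)^N\,\Psi(w).
\end{equation}
With $L=N+2n+2$, define
\[
u(z)=\sum_ih_i(z)\int_{\bn}\bar w_k\,g_i(w)\kappa_L(z,w)\,d\lambda(w).
\]
Truncate the sum to finitely many terms and the integrals to $|w|<r<1$. The truncated integrals are holomorphic near $\overline{\bn}$, so each truncation of $u$ belongs to $\PP$. By \eqref{eq:sum} and \eqref{eq:dom}, the truncations converge to $u$ pointwise and are dominated by a multiple of $\K\Psi\in L^2_0$. Hence $u\in\PP$.

Applying \eqref{eq:rep} to $w\mapsto h_i(z)g_i(w)$, we obtain
\[
\bar z_kTf(z)-u(z)=\sum_i\int_{\bn}(\bar z_k-\bar w_k)\,h_i(z)g_i(w)\kappa_L(z,w)\,d\lambda(w).
\]
Since $|z-w|\le\rho(w)^{1/2}\tau$, this is bounded by a multiple of $\K(\rho^{1/2}\Psi)(z)$. Thus
\[
\|H_kTf\|_{L^2_0}\le\|\bar z_kTf-u\|_{L^2_0}\lesssim\|\Psi\|_{L^2_1}\lesssim\|f\|_{L^2_1}=\|\Delta f\|_{L^2_0},
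\]
where $\Delta$ is the diagonal operator $\Delta z^\alpha=(n+1+|\alpha|)^{-1/2}z^\alpha$. So $H_kT$ factors through $\Delta$, which lies in $\mathcal C_{2p}$ for $p>n$.
\end{proof}

\section{Local Division}\label{sec:local}

This section and the next are devoted to the main theorem.

\begin{thm}\label{thm:main}
For every ideal $I\subset\poly$, the submodule $\PP_I$ has the asymptotic stable division property, with $T$ the identity and with all generating functions in one finite-dimensional subspace of $I$. Hence $\PP_I$ is $p$-essentially normal for all $p>n$.
\end{thm}

Let $M\subset\Pol(W)$ be a submodule in the algebraic sense, and let $M_d$ be the space of its elements of degree at most $d$. For a finite-dimensional subspace $V\subset M$, define the module homomorphism
\[
\pi:\Pol(V)\to M,\qquad(\pi u)(\zeta)=u(\zeta)(\zeta).
\]
Thus if $u(x)=\sum g_j(x)h_j$ with $h_j\in V$, then $\pi u=\sum g_jh_j$. To divide is to find a right inverse of $\pi$.

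The next lemma is a polynomial counterpart of \cite[Theorem C]{DFT1}. As there, one perturbs a standard basis in a weighted coefficient norm and counts dimensions, a method with antecedents in \cite{Gal}. Degreewise limits of ideals, with coefficient estimates independent of the degree, are also used in \cite{BD}.

\begin{lem}\label{lem:div}
Fix $m$ and a sequence of integers $(n_d)_{d\ge0}$. There is an integer $\ell\ge1$ with the following property. For every submodule $M\subset\Pol(\CC^m)$ with $\dim M_d=n_d$ for all $d$, there is a linear map $\sigma:M\to\Pol(M_\ell)$ such that $\pi\sigma f=f$ and
\[
\max_{|x|\le1/\ell}\ \max_{|\zeta|\le1}|(\sigma f)(x)(\zeta)|\le\ell\max_{|\zeta|\le1}|f(\zeta)|,\qquad f\in M.
\]
\end{lem}

\begin{proof}
The property weakens as $\ell$ grows. If the lemma fails, there are modules $M^k$ with the given dimensions such that $M^k$ admits no $\ell\le k$. Grassmannians are compact, so after passing to a subsequence, $M^k_d$ converges for each $d$ to a space $J_d$ of dimension $n_d$. Clearly $\zeta^\gamma J_d\subset J_{d'}$ whenever $d+|\gamma|\le d'$.

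Order the monomials $\zeta^\alpha e_i$ lexicographically by $(i,\alpha_1,\dots,\alpha_n)$. Let $A_d$ be the set of least monomials of the nonzero elements of $J_d$. Then $\#A_d=n_d$, and $\zeta^\gamma A_d\subset A_{d'}$ whenever $d+|\gamma|\le d'$. So the monomials $\zeta_0^{d-\deg\mu}\mu$, for $d\ge0$ and $\mu\in A_d$, span a submodule of $\CC[\zeta_0,\dots,\zeta_n]^m$. By Hilbert's basis theorem, finitely many of them generate it. Hence there is $d_0$ such that
\begin{equation}\label{eq:A}
A_d=\{\zeta^\gamma\mu:\ \mu\in A_{d_0},\ |\gamma|\le d-d_0\},\qquad d\ge d_0.
\end{equation}

For $\mu\in A_{d_0}$, choose $h_\mu\in J_{d_0}$ equal to $\mu$ plus a combination of greater monomials. Put $\theta_j=\epsilon^{(d_0+1)^{n-j}}$ for $0\le j\le n$, and define a norm on $\Pol(\CC^m)$ by
\[
\Big[\sum c_{i,\alpha}\zeta^\alpha e_i\Big]=\sum|c_{i,\alpha}|\,\theta_0^{\,i}\theta_1^{\alpha_1}\cdots\theta_n^{\alpha_n}.
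\]
For monomials $\mu<\mu'$ of degree at most $d_0$ we have $[\mu']\le\epsilon[\mu]$. We can therefore fix $0<\epsilon<1/(2\sqrt n)$ so that $[h_\mu-\mu]<\frac12[\mu]$ for all $\mu\in A_{d_0}$. For every large $k$, there are then $h^k_\mu\in M^k_{d_0}$ with
\[
[h^k_\mu-\mu]<\tfrac12[\mu],\qquad\mu\in A_{d_0}.
\]

Fix such a $k$. For each $\nu\in\bigcup_dA_d$, choose a factorization $\nu=\zeta^\gamma\mu$ with $\mu\in A_{d_0}$ and $|\gamma|$ minimal, and put $b_\nu=\zeta^\gamma h^k_\mu$. Then $[b_\nu-\nu]\le\frac12[\nu]$, so for finite sums
\begin{equation}\label{eq:basis}
\Big[\sum c_\nu b_\nu\Big]\ge\frac12\sum|c_\nu|\,[\nu].
\end{equation}
In particular the $b_\nu$ are linearly independent. For $d\ge d_0$, the $n_d$ elements $b_\nu$ with $\nu\in A_d$ lie in $M^k_d$ by \eqref{eq:A}, and $\dim M^k_d=n_d$. Hence the $b_\nu$ form a basis of $M^k$.

Define $\sigma$ on this basis by $(\sigma b_\nu)(x)=x^\gamma h^k_\mu$. Then $\pi\sigma$ is the identity. If $f=\sum c_\nu b_\nu$ and $|x|\le\min_j\theta_j$, then \eqref{eq:basis} and Cauchy's estimates give
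\[
[(\sigma f)(x)]\le\frac32\sum|c_\nu|\,[\nu]\le3[f]\le3\cdot2^nm\max_{|\zeta|\le1}|f(\zeta)|.
\]
On polynomials of degree at most $d_0$, the norm $[\,\cdot\,]$ is equivalent to the maximum over the unit ball. So a single $\ell$ works for all large $k$, a contradiction.
\end{proof}

\begin{lem}\label{lem:local}
Let $W$ be moderate, $M\subset\Pol(W)$ a submodule, and $0<r\le1$. There are a finite-dimensional subspace $V\subset M$, a number $0<\eta\le\frac14$, and linear maps $\sigma_a:M\to\Pol(V)$, $a\in\bn$, such that
\[
\pi\sigma_af=f,\qquad\|\sigma_af\|_{w,\eta}\lesssim\|f\|_{w,r},\qquad f\in M,\ w\in E(a,\eta).
\]
\end{lem}

\begin{proof}
Put $r_1=r/2c$, with $c$ as in Lemma \ref{lem:metric}. Given $a$, identify $E(a,r_1)$ with the closed unit ball by a complex affine map. Identify $W$ with $\CC^m$ by an Auerbach basis for $\|\cdot\|_a$, that is, a basis of unit vectors whose coordinate functionals have norm one. Then $\|\cdot\|_a$ is within a factor $\sqrt m$ of the Euclidean norm.

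These identifications preserve degrees and commute with $\pi$. So Lemma \ref{lem:div} applies with one $\ell$ for all $a$. Take $V=M_\ell$. Using \eqref{eq:growth} to replace $\|\cdot\|_{a,r_1}$ by $\|\cdot\|_{a,1}$ on $V$, we obtain right inverses $\sigma_a$ of $\pi$ with
\[
\|\sigma_af\|_{a,r_1/\ell}\lesssim\|f\|_{a,r_1}.
\]
Let $\eta=r_1/2c\ell$ and $w\in E(a,\eta)$. By Lemma \ref{lem:metric}(3), $E(w,\eta)\subset E(a,r_1/\ell)$ and $E(a,r_1)\subset E(w,r)$. Moreover, the norms at $a$ and at $w$ are uniformly equivalent on the moderate spaces $W$ and $V$. The estimate follows.
\end{proof}

\section{Global Division}\label{sec:global}

Let $M\subset\Pol(W)$ be a submodule. An \emph{$M$-valued form} on $\bn$ is, locally, a finite sum $F=\sum\omega_j\,h_j$ with scalar forms $\omega_j$ and fixed elements $h_j\in M$. Smoothness and $\db$ refer to the $\omega_j$, while linear maps defined on $M$ act on the $h_j$. Evaluating the polynomials at the base point gives the $W$-valued form
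\[
\widehat F(w)=\sum\omega_j(w)\,h_j(w).
\]
This operation commutes with $\db$, because the $h_j$ are holomorphic.

\begin{prop}\label{prop:global}
Let $W$ be moderate, $M\subset\Pol(W)$ a submodule, $0<r\le1$ and $q\ge0$. There is a finite-dimensional subspace $V\subset M$ with the following property. Let $F$ be a smooth $\db$-closed $M$-valued $(0,q)$-form such that $\Phi(w)=\|F(w)\|_{w,r}$ belongs to $L^2_0$. Then there is a $\db$-closed $V$-valued $(0,q)$-form $G$, depending linearly on $F$, such that
\[
\widehat G=\widehat F,\qquad\|G\|_{L^2_t}\lesssim\|\Phi\|_{L^2_t}\quad(t=0,1).
\]
\end{prop}

\begin{proof}
We use descending induction on $q$, for all $W$, $M$ and $r$ at once. For $q>n$ all forms vanish. Let $q\le n$. Take $V$, $\eta$ and $\sigma_a$ from Lemma \ref{lem:local}, and $\{\chi_a\}$ as in \eqref{eq:pu}. Define the smooth $\Pol(V)$-valued forms
\[
U=\sum_a\chi_a\,\sigma_aF,\qquad F'=\db U=\sum_a\db\chi_a\wedge\sigma_aF.
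\]
Then $\pi U=F$, and
\[
\|U(w)\|_{w,\eta}+\|F'(w)\|_{w,\eta}\lesssim\Phi(w).
\]

Since $\pi F'=\db F=0$, the closed $(0,q+1)$-form $F'$ takes values in the submodule $M'=\ker\pi\subset\Pol(V)$. The space $V$ is moderate by Lemma \ref{lem:mod}, so the induction hypothesis applies to $V$, $M'$ and $\eta$. It gives a finite-dimensional subspace $V'\subset M'$ and a closed $V'$-valued form $G'$ with $\widehat{G'}=\widehat{F'}$ and $\|G'\|_{L^2_t}\lesssim\|\Phi\|_{L^2_t}$. As $V'$ is also moderate, Lemma \ref{lem:dbar} gives a $V'$-valued $(0,q)$-form $Y$ with
\[
\db Y=G',\qquad\|Y\|_{L^2_t}\lesssim\|\Phi\|_{L^2_t}.
\]
(If $q=n$, take $Y=0$.)

Now put $G=\widehat U-\widehat Y$. This is a $V$-valued form, and $\db G=\widehat{F'}-\widehat{G'}=0$. By the definition of $\pi$, and since $\pi Y=0$,
\[
\widehat G=\widehat{\pi U}-\widehat{\pi Y}=\widehat F.
\]
Finally, $\|G(w)\|_w\le\|U(w)\|_{w,\eta}+\|Y(w)\|_w$, which gives the estimate. All choices were independent of $F$ and $t$, and each step is linear.
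\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Apply Proposition \ref{prop:global} with $W=\CC$, normed by the absolute value, and with $M=I$, $r=\frac14$, $q=0$. For $f\in I$, let $F$ be the constant function with value $f$. Then $\widehat F=f$, and $\Phi\lesssim\K|f|$ by \eqref{eq:mean} and \eqref{eq:dom}. We obtain a fixed finite-dimensional space $V\subset I$ and a holomorphic map $G:\bn\to V$, linear in $f$, with
\begin{equation}\label{eq:G}
G(z)(z)=f(z),\qquad\|G\|_{L^2_t}\lesssim\|f\|_{L^2_t}\quad(t=0,1).
\end{equation}
For holomorphic maps, convergence in $L^2_0$ implies convergence in $L^2_1$ and uniform convergence on compact sets. So \eqref{eq:G} extends by continuity to all $f\in\PP_I$.

It remains to expand $G$ in suitable bases. Take $\{\chi_a\}$ as in \eqref{eq:pu} with $\eta=\frac14$. For each $a$, choose an Auerbach basis $\{h_{a,j}\}_j$ of $(V,\|\cdot\|_a)$. These polynomials do not depend on $f$, and they will be the generating functions. Let $N$ be an exponent for $V$ as in Definition \ref{def:mod}, and put $L=N+2n+1$. Write $G(w)=\sum_jG_{a,j}(w)h_{a,j}$ and define the holomorphic functions
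\[
g_{a,j}(z)=\int_{\bn}\chi_a(w)G_{a,j}(w)\kappa_L(z,w)\,d\lambda(w).
\]
For $w\in\operatorname{supp}\chi_a$, the norms at $a$ and $w$ are uniformly equivalent, so
\[
|G_{a,j}(w)|\lesssim\|G(w)\|_w,\qquad|h_{a,j}(z)|\le\|h_{a,j}\|_z\lesssim\tau(z,w)^N.
\]
Therefore, for every $z\in\bn$,
\[
\sum_{a,j}|h_{a,j}(z)g_{a,j}(z)|\lesssim\int_{\bn}\tau(z,w)^{-2n-1}\|G(w)\|_w\,d\lambda(w)<\infty.
\]
By \eqref{eq:dom}, Lemma \ref{lem:K} and \eqref{eq:G}, the $L^2_t$-norm of the left side is at most a multiple of $\|f\|_{L^2_t}$. The same bounds allow us to sum under the integral sign, and \eqref{eq:rep} gives
\[
\sum_{a,j}h_{a,j}(z)g_{a,j}(z)=\int_{\bn}G(w)(z)\,\kappa_L(z,w)\,d\lambda(w)=G(z)(z)=f(z).
\]
This is the asymptotic stable division property with $T$ the identity. The $h_{a,j}$ lie in $V$, so their degrees are bounded, and Theorem \ref{thm:EN} gives $p$-essential normality for all $p>n$.
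\end{proof}

\section{Concluding Remarks}\label{sec:rem}

Wang \cite[Section 7]{W} asked for conditions on an ideal that guarantee the asymptotic stable division property with polynomial generating functions of bounded degrees. Theorem \ref{thm:main} shows that no condition is needed.

We have treated only the Bergman space and the range $p>n$, as in \cite{W}. For other spaces on the ball, and for the range $p>\dim Z(I)$ on quotient modules, see \cite{BD,DFT1,DFT2}. Our constants are not effective, because Lemma \ref{lem:div} is proved by compactness. Also, although our generating functions span a finite-dimensional space, there are countably many of them. This suggests the following question.

\medskip
\noindent\textbf{Question:} For which ideals can finitely many generating functions be used in Theorem \ref{thm:main}?

\end{document}
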